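# The cost of unknown components in sparse high-dimensional additive models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the additive model $Y=f_1(X_1)+\dots+f_q(X_q)+\epsilon$ with the oracle model in which $f_2,\dots,f_q$ are known. We ask how many oracle observations can be produced, with vanishing total variation error, from $n$ observations of the additive model. For an arbitrary class of nuisance functions with bounded second moments, the answer is governed by the minimax total squared error $K_n$ for fitting the nuisance at the design points. If $X_1$ is independent of the other covariates, $K_n/\sigma^2$ observations are lost, with constant one in both the upper and the lower bound. If $X_1$ has a known or well-estimated conditional density, the loss has the same order, and $f_1$ is perturbed by a random function of size $n^{-1/2}$. Suppose that $f_1$ has smoothness $r_1>1$ and that there are $s$ active nuisance components of smoothness $r_2$. Then no observation is lost if and only if
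$$s\log(eq/s)+s\,n^{1/(2r_2+1)}=o\big(n^{(4r_1+1)/(4r_1+2)}\big),$$
and only a vanishing fraction is lost if and only if the left side is $o(n)$. Because the results concern the data, they apply to every statistical procedure for the oracle model.

## 1. Introduction

This paper determines how much information about one component of an additive model is lost because the other components are unknown. Suppose that we observe
$$Y^i=f_1(X_1^i)+\sum_{j=2}^q f_j(X_j^i)+\epsilon^i,\qquad i=1,\dots,n,\tag{1}$$
with i.i.d. covariates in $[0,1]^q$ and independent $N(0,\sigma^2)$ errors. The benchmark is the oracle model
$$Z^i=f_1(X_1^i)+\epsilon^i,\qquad i=1,\dots,m.\tag{2}$$

Horowitz, Klemelä and Mammen [13] showed that, for fixed $q$, each classical smoother in (2) can be imitated in (1). Gregory, Mammen and Wahl [10] extended this to sparse models with $q>n$, by resmoothing a debiased group Lasso estimator. Their aim was to show that knowledge of $f_2,\dots,f_q$ is asymptotically worthless. Their theorems give sufficient conditions, require fewer than $\sqrt n$ active components, and apply to smoothers that are stable under small changes of the responses.

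We pose the question without reference to a class of procedures. *For which $m$ can a sample from (1) be transformed into a sample from (2)?* The transformation may be randomized, and its error is measured in total variation, uniformly over the unknown functions. The number $n-m$ is then a deficiency in the spirit of Hodges and Lehmann [12], valid for all decision problems at once.

The answer does not depend on additivity of the nuisance part. Let $K_n$ be the minimax sum of squared errors for estimating the nuisance at the design points when $f_1$ is known. Let $f_1$ have smoothness $r_1$, and put $d=\lceil n^{1/(2r_1+1)}\rceil$. If $X_1$ is independent of the other covariates, Theorems 1 and 2 identify the largest possible $m$ as
$$m=n-(1+o(1))\,K_n/\sigma^2,\tag{3}$$
within a tolerance of order $n/\sqrt d$. The precise meaning of $K_n$ is given in Section 2. Formula (3) extends to arbitrary function classes the rule that each linear nuisance parameter costs one observation. It remains valid when $K_n$ is proportional to $n$. For dependent covariates, the factor in front of $K_n/\sigma^2$ lies between two constants, and $f_1$ is shifted by a random function of size $n^{-1/2}$.

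For sparse additive models this yields necessary and sufficient conditions. As an example, take twice differentiable components and $\log q=n^{o(1)}$. The conditions of [10] allow $s=n^{\gamma_0}$ active components with $\gamma_0<1/5$. We find that $m=n$ is possible exactly when $s=o(n^{7/10})$, and that $m\sim n$ is possible exactly when $s=o(n^{4/5})$.

Inference for one component of a large additive model is also studied in [2, 11, 19, 26]. These papers analyse particular estimators. Minimax rates for the whole sparse additive function are given in [22]. The closest result on comparison of experiments is that of Jirak, Meister and Rohde [15]. They prove that the entire additive experiment is equivalent to a white noise experiment when the number of components grows moderately. We make no Gaussian approximation of the nuisance part, which may be too large to estimate consistently.

For a scalar parameter, it is known that the law of $X_1$ given the other covariates permits inference under weak conditions on the nuisance [7, 14, 23], with efficiency governed by a prediction error [16, 25]. Our score is a vector version of the statistic in [18], and we analyse it conditionally on the responses, as in [7]. Its normalization plays the role of the degrees-of-freedom adjustment in [3]. We estimate this normalization by adding noise, as in the little bootstrap [4]. The tolerance $n/\sqrt d$ is familiar from work on the information in additional observations [1, 17, 20]. The lower bound uses an integration by parts related to the van Trees inequality [9]. Our contribution is the comparison of experiments for an infinite-dimensional parameter, with matching bounds for general nuisance classes.

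Our assumptions differ from those of [10]. We do not assume sparsity of projections. We do assume that $r_1>1$, that the nuisance has a bounded second moment, and that $\sigma$ and the marginal law of $X_1$ are known. The conditional density of $X_1$ must be known, or estimated at a product rate like that in [8]. Some design information has to be expected, since without it root-$n$ inference can fail beyond sparsity $\sqrt n/\log q$ already in linear models [6]. Our lower bound holds for every $r_1>0$, even if the design is completely known. We leave the upper bound for $r_1\le1$ open.

Section 2 states the results for a generic nuisance class, and Section 3 constructs the presmoothing estimator. Section 4 treats sparse additive models. Section 5 discusses resmoothing. The proofs are in Section 6, with three lemmas deferred to Appendix A.

## 2. Results for a generic nuisance component

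We rescale to $\sigma=1$ and consider
$$Y^i=f_1(X_1^i)+g(W^i)+\epsilon^i,\qquad i=1,\dots,n.\tag{4}$$
Here $W$ takes values in a standard Borel space, and $g$ belongs to a class $\mathcal G$. The function $f_1$ belongs to
$$\mathcal F=\{f\in\mathcal H(r_1,C_0):\mathbb Ef(X_1)=0\},$$
where $\mathcal H(r,C_0)$ is the Hölder ball on $[0,1]$ with smoothness $r$ and radius $C_0$. An intercept is included in $g$.

The class $\mathcal G$ and the law of $(X_1,W)$ may change with $n$. The constants in the assumptions are fixed, and $c,C$ denote positive numbers that do not depend on $n$ or on the unknown functions. We write $P_1$ and $F_1$ for the law and distribution function of $X_1$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(P_1)$, and $|\cdot|$ is the Euclidean norm.

- **(A1)** $P_1$ has a density $p_1$ with $c_1\le p_1\le1/c_1$. Given $W=w$, the variable $X_1$ has a $P_1$-density $\rho(\cdot|w)$ with $1/\kappa\le\rho\le\kappa$.
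- **(A2)** $\mathbb Eg(W)^2\le C_0^2$ for all $g\in\mathcal G$.
- **(A3)** We are given $p_1$ and a fixed conditional $P_1$-density $\hat\rho$ with $1/\kappa\le\hat\rho\le\kappa$. For some $\gamma>0$,
$$\delta_n:=\sup_x\big(\mathbb E[\hat\rho(x|W)-\rho(x|W)]^2\big)^{1/2}=O(n^{-1/4-\gamma}).$$

If $X_1$ and $W$ are independent, we can take $\kappa=1$. If $\rho$ is known, we can take $\delta_n=0$. Otherwise $\hat\rho$ may come from a separate sample of covariates.

### 2.1. The oracle experiment

We use the orthonormal basis $\phi_0=1$, $\phi_k=\sqrt2\cos(\pi kF_1)$ of $L^2(P_1)$. Let $m>0$, and let $B$ be a positive semidefinite operator with finite trace. We denote by $G_{m,B}(f)$ the law of the coefficient sequence of
$$f+m^{-1/2}\zeta+m^{-1/2}\mathbb Z,$$
where $\mathbb Z$ is white noise on $L^2(P_1)$ and $\zeta\sim N(0,B)$ is independent of it.

For $B=0$ this is the white noise form of (2); see Section 5. For bounded $\operatorname{tr}B$ it is the same model with $f$ perturbed by $O_P(m^{-1/2})$. Such a perturbation must be allowed for dependent covariates, because correlation inflates variances even in a linear model with two coefficients. Define
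$$\Delta_n(m,B)=\inf_{\mathcal K}\ \sup_{f_1\in\mathcal F,\,g\in\mathcal G}\big\|\mathcal K\mathbb P^n_{f_1,g}-G_{m,B}(f_1)\big\|_{TV}.$$
Here $\mathbb P^n_{f_1,g}$ is the law of the sample (4), and the infimum is over Markov kernels, which may depend on the design law. Total variation takes values in $[0,1]$.

### 2.2. The nuisance problem

Suppose that we observe $(W^i,g(W^i)+\epsilon^i)$, $i\le N$. Put
$$\beta_N(K,\mathcal G)=\sup_{\hat g}\ \inf_{g\in\mathcal G}\mathbb P\Big(\sum_{i=1}^N(\hat g_i-g(W^i))^2\le K\Big),$$
where $\hat g$ ranges over randomized estimators with values in $\mathbb R^N$. Only the fit at the design points enters this definition. We also need the slightly enlarged class
$$\mathcal G^+=\{g+b:\ g\in\mathcal G,\ \|b\|_\infty\le(\kappa-1)n^{-1/4}\},$$
which equals $\mathcal G$ when $\kappa=1$. From now on $N=n-\lceil n^{4/5}\rceil$ and $d=\lceil n^{1/(2r_1+1)}\rceil$.

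**Theorem 1.** *Assume (A1)–(A3) and $r_1>1$. Suppose that*
$$\beta_N(K_n,\mathcal G^+)\to1,\qquad \limsup\kappa^2K_n/n<1,\qquad K_n\delta_n^2\to0.$$
*Then there are operators $B_n$ with $\operatorname{tr}B_n\le\kappa(\kappa-1)$ such that $\Delta_n(m_n,B_n)\to0$ whenever*
$$0<m_n\le n-\kappa^2K_n+o(n/\sqrt d).$$
*This is achieved by the construction of Section 3, which uses the design law only through $p_1$ and $\hat\rho$. Moreover, $\zeta\sim N(0,B_n)$ satisfies $\mathbb E\|\zeta\|_\infty\le C(\log n)^{3/2}$.*

**Theorem 2.** *Assume (A1) and $r_1>0$. Suppose that $\beta_n(K_n,\mathcal G)\to0$ and $\operatorname{tr}B_n=O(1)$. Let $a\in(0,1)$ and $t>0$. If*
$$m_n\ge n-aK_n/\kappa+t\,n/\sqrt d,$$
*then*
$$\liminf_{n\to\infty}\Delta_n(m_n,B_n)\ge1-(1+ct^2)^{-1/2},$$
*where $c>0$ depends only on $r_1$, $C_0$ and $c_1$.*

To obtain (3), let $\kappa=1$ and $\limsup K_n/n<1$. Suppose that $K_n$ is the minimax error in the sense that, for each $\varepsilon>0$,
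$$\beta_N((1+\varepsilon)K_n,\mathcal G)\to1,\qquad\beta_n((1-\varepsilon)K_n,\mathcal G)\to0.$$
If $K_n\gg n/\sqrt d$, the two theorems give, for all small $\varepsilon>0$,
$$\Delta_n\big(n-(1+\varepsilon)K_n,0\big)\to0,\qquad \Delta_n\big(n-(1-\varepsilon)K_n,0\big)\to1 .$$
Without this growth condition, they show that $\Delta_n(n,0)\to0$ if and only if $K_n=o(n/\sqrt d)$.

## 3. Construction of the presmoothing estimator

We work under the assumptions of Theorem 1. After decreasing $\gamma$, we have $\gamma<\min\{1/40,(r_1-1)/4\}$. Put
$$L=\log n,\qquad D=\lfloor n^{(1-\gamma)/2}\rfloor,\qquad \alpha=n^{-1/2-\gamma},\qquad m_0=n-\kappa^2K_n-n^{5/6}.$$
Note that $m_0\ge cn$. Since $r_1>1$, we also have $n^{5/6}=o(n/\sqrt d)$.

### 3.1. The initial estimators

A crude estimator of $f_1$ is enough.

**Lemma 1.** *From $\lceil n^{4/5}\rceil$ observations one can compute a Lipschitz function $\tilde f$ with $\int\tilde f\,dP_1=0$ such that $u=f_1-\tilde f$ satisfies*
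$$\|u\|_\infty\le Cn^{-1/4-\gamma},\qquad\|u'\|_\infty\le Cn^{-\gamma}\tag{5}$$
*with probability tending to one, uniformly over $\mathcal F\times\mathcal G$.*

Label the remaining observations by $i=1,\dots,N$. Draw independent standard normal variables $\xi_i$ and set
$$Y_i'=Y^i-\tilde f(X_1^i)+\sqrt\alpha\,\xi_i.$$
Choose an estimator $\hat g$ whose total squared error is at most $K_n$ with probability tending to one, uniformly over $\mathcal G^+$. Apply it to the pairs $(W^i,Y_i')$. Let $e_i$ be the residual $Y_i'-\hat g_i$, clipped to $[-L,L]$.

### 3.2. A score and its normalization

Write $\phi=(\phi_1,\dots,\phi_D)^T$. Let $\mu_i$ and $\Sigma_i$ be the mean and covariance matrix of $\phi$ under $\hat\rho(\cdot|W^i)\,dP_1$, and let $\bar\Sigma=N^{-1}\sum_i\Sigma_i$. The bounds on $\hat\rho$ give $\kappa^{-1}I\preceq\Sigma_i\preceq\kappa I$.

Let $T=\operatorname{diag}(k/D)_{k=1}^D$, and draw an independent $Z_0\sim N(0,T)$. Define
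$$S=Z_0+\frac1{\sqrt n}\sum_ie_i\big(\phi(X_1^i)-\mu_i\big),$$
$$\Gamma=T+\frac1n\sum_ie_i^2\Sigma_i,\qquad \hat M=T+\frac1{n\sqrt\alpha}\sum_ie_i\xi_i\Sigma_i .$$

The response of $S$ to the signal $u$ depends on the correlation between the residuals and the unobserved errors. The variable $\xi_i/\sqrt\alpha$ is a noisy but nearly unbiased measurement of the $i$th error. The matrix $\hat M$ uses these measurements to estimate the response, whatever the form of $\hat g$.

We will show that, with probability tending to one,
$$\hat M\Gamma^{-1}\hat M\succeq(m_0/n)\bar\Sigma.\tag{6}$$
If (6) holds, draw a centered Gaussian vector $Z_1$ with covariance $(n/m_0)\bar\Sigma^{-1}-\hat M^{-1}\Gamma\hat M^{-1}$, and put
$$\hat f_1^{\rm(pre)}=\tilde f+n^{-1/2}\phi^T\big(\hat M^{-1}S+Z_1\big).$$
Otherwise put $\hat f_1^{\rm(pre)}=\tilde f$.

### 3.3. Passing to white noise

Add independent $N(0,1/m_0)$ variables to the coefficients of $\hat f_1^{\rm(pre)}$ with $k=0$ and $k>D$. Let $\Omega$ be the operator that equals $\bar\Sigma^{-1}$ on the span of $\phi_1,\dots,\phi_D$ and the identity on its orthogonal complement. The final step applies the following lemma with this $\Omega$.

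**Lemma 2.** *Let $\Omega$ be known, with $\kappa^{-1}I\preceq\Omega\preceq\kappa I$. Let $cn\le m_0\le n$ and $0<m\le m_0+o(n/\sqrt d)$. There is a kernel that transforms $f+m_0^{-1/2}\Omega^{1/2}\mathbb Z$ into $f+m^{-1/2}\Omega^{1/2}\mathbb Z$ with total variation error $o(1)$, uniformly in $f\in\mathcal F$ and $\Omega$.*

## 4. Thresholds for sparse additive models

Let $W=(X_2,\dots,X_q)$, $1\le s<q$ and $r_2>0$. Let $\mathcal G$ consist of all functions
$$g=\mu+\sum_{j\in J}f_j,\qquad J\subseteq\{2,\dots,q\},\quad|J|\le s,$$
with $f_j\in\mathcal H(r_2,C_0)$, $\mathbb Ef_j(X_j)=0$ and $\mathbb Eg(W)^2\le C_0^2$. We place no restriction on the growth of $q$. We assume the following.

- **(B1)** Each $X_j$ has a density on $[0,1]$ with values in $[c_1,1/c_1]$.
- **(B2)** For all $J\subseteq\{2,\dots,q\}$ with $|J|\le2s$ and all bounded centered $h_j=h_j(X_j)$,
$$\Big(\mathbb E\Big|\sum_{j\in J}h_j\Big|\Big)^2\ge c_1\sum_{j\in J}(\mathbb E|h_j|)^2,\qquad \mathbb E\Big(\sum_{j\in J}h_j\Big)^2\le\frac1{c_1}\sum_{j\in J}\mathbb Eh_j^2 .$$

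Symmetrization and Khintchine's inequality give (B2) for independent covariates, and hence for joint densities bounded above and away from zero. The first inequality in (B2) is used only for the negative results.

We say that *$m_n$ oracle observations are available* if $\Delta_n(m_n,B_n)\to0$ for some sequence $B_n$ with bounded trace. Put
$$K_n^*=s\log(eq/s)+s\,n^{1/(2r_2+1)}.$$

**Theorem 3.** *Assume (A1), (B1), (B2) and $r_1>1$.*

1. *$n$ oracle observations are available if and only if $K_n^*=o\big(n^{(4r_1+1)/(4r_1+2)}\big)$.*
2. *$m_n$ oracle observations are available for some $m_n\sim n$ if and only if $K_n^*=o(n)$.*
3. *If $n/\sqrt d\ll K_n^*\ll n$, then $n-CK_n^*$ oracle observations are available, whereas $\Delta_n(n-cK_n^*,B_n)\to1$ for every sequence $B_n$ with bounded trace.*

*In the positive statements one can take $B_n=0$ if $\kappa=1$. They are achieved by the construction of Section 3 for any $\hat\rho$ satisfying (A3) and $K_n^*\delta_n^2\to0$.*

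Part 2 says that consistent estimation of the nuisance is all that is needed for a first-order oracle property. The threshold in part 1 depends on $r_1$. A rougher $f_1$ has more effective parameters, and this makes a small relative loss of information easier to detect.

## 5. Resmoothing by arbitrary procedures

By Theorem 1, our output can be coupled with an oracle white noise observation so that, with probability tending to one, they differ only by $m_n^{-1/2}\zeta$. For $m_n\asymp n$, this function has supremum norm $O_P(n^{-1/2}(\log n)^{3/2})$. This is the type of bound on which the resmoothing arguments of [10] rest. The next result requires no stability of the procedure applied in the second step.

**Theorem 4.** *Under the assumptions of Theorem 1, let $m_n\to\infty$ be integers in the range stated there. One can generate from (4) a pseudo sample of $m_n$ pairs whose law $\hat{\mathbb P}$ compares as follows with the law $\mathbb P^{\rm(oracle)}$ of the pairs $(X_1^i,Z^i)$ in (2), uniformly over $\mathcal F\times\mathcal G$.*

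1. *If $\kappa=1$, then $\|\hat{\mathbb P}-\mathbb P^{\rm(oracle)}\|_{TV}\to0$.*
2. *For any $\kappa$ and each fixed $t>0$, uniformly over events $A$,*
$$\hat{\mathbb P}(A)\le e^{t^2/2}\,\mathbb P^{\rm(oracle)}(A)^{1/2}+\kappa(\kappa-1)/t^2+o(1).$$

In the first case, every estimator, test and confidence band keeps its asymptotic distribution. In the second, every statement that holds in the oracle model with probability tending to one also holds for the pseudo sample. This includes rates, exact constants in probability, and consistency of tests and selection rules. It applies equally to discontinuous procedures such as hard thresholding and data-driven bandwidth choice.

## 6. Proofs

In Sections 6.1–6.3 we argue along an arbitrary sequence of parameters, which gives uniformity. We condition on an initial estimator satisfying (5). Integrals are with respect to $P_1$, and we write $\rho_i=\rho(\cdot|W^i)$ and $\hat\rho_i=\hat\rho(\cdot|W^i)$.

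### 6.1. The conditional law of the first covariate

Put $\bar u(w)=\int u\rho(\cdot|w)$ and $u^\circ=u(X_1)-\bar u(W)$. Then
$$Y_i'=(g+\bar u)(W^i)+\eta_i,\qquad\eta_i=\epsilon^i+u_i^\circ+\sqrt\alpha\,\xi_i.$$
Since $\int u=0$, we have $\|\bar u\|_\infty\le(\kappa-1)\|u\|_\infty$. Hence $g+\bar u\in\mathcal G^+$ for large $n$. Let $\bar\eta_i$ be $\eta_i$ clipped to $[-L,L]$.

Take as dominating measure the product of the design law and two standard normal laws. The density of $(X_1,W,\eta,\xi)$ is then $\exp(\eta h-h^2/2)$, where $h=u^\circ+\sqrt\alpha\xi$. We compare it with the probability density
$$(1+\bar\eta u^\circ)\exp\big(\sqrt\alpha\,\eta\xi-\alpha\eta^2/2\big).\tag{7}$$
Here $|\bar\eta u^\circ|\le1/2$ for large $n$. By Taylor expansion, the square roots of both densities equal $1+\eta h/2$ up to an $L^2$ error of order $\|u\|_\infty^2+\alpha+1/n$. The last term accounts for clipping. The squared Hellinger distance is therefore $o(1/n)$, and the total variation distance between the $N$-fold products tends to zero.

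We may thus work under (7). Let $\mathcal D$ be generated by all $W^i,\eta_i,\xi_i$ and the randomization in $\hat g$. Under (7):

- the $\eta_i$ are independent standard normal variables, independent of the $W^i$;
- $\xi_i=\sqrt\alpha\,\eta_i+z_i$, with further independent standard normal variables $z_i$;
- given $\mathcal D$, the $X_1^i$ are independent with $P_1$-densities
$$\rho_i^u=\rho_i\cdot\big(1+\bar\eta_i(u-\bar u(W^i))\big)\in[1/(2\kappa),2\kappa].$$

By the first property, the guarantee for $\hat g$ applies. Clipping is a contraction, so with probability tending to one
$$\sum_i(e_i-\bar\eta_i)^2\le K_n.\tag{8}$$
Since $\limsup K_n/n<1$, it follows that $n^{-1}\sum_ie_i^2\ge c$, and hence $\Gamma\succeq cI$, with probability tending to one.

### 6.2. The information in the score and its Gaussian approximation

We use the matrix Gaussian series and Hoeffding inequalities [24] in the following form. Let $A_i$ be fixed symmetric $D\times D$ matrices. Let $z_i$ be independent and either standard normal, or centered and bounded by one. Then
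$$\Big\|\sum_iz_iA_i\Big\|_{op}=O_P\Big(\big(\log(2D)\sum_i\|A_i\|_{op}^2\big)^{1/2}\Big).$$
Put $M=n^{-1}\sum_ie_i\bar\eta_i\Sigma_i$. With probability tending to one, $\eta_i=\bar\eta_i$ for all $i$. The first two properties of (7) therefore give
$$\|\hat M-T-M\|_{op}=O_P(L^2n^{-1/4+\gamma/2}),\qquad\Big\|\frac1n\sum_i(\bar\eta_i^2-1)\Sigma_i\Big\|_{op}=O_P(L^3n^{-1/2}).\tag{9}$$

**Proposition 1.** *Inequality (6) holds with probability tending to one.*

*Proof.* Expanding $(\hat M-\Gamma)\Gamma^{-1}(\hat M-\Gamma)\succeq0$ gives
$$\hat M\Gamma^{-1}\hat M\succeq2\hat M-\Gamma=T+\frac1n\sum_i\big[\bar\eta_i^2-(e_i-\bar\eta_i)^2\big]\Sigma_i+2(\hat M-T-M).$$
By (8), (9) and $\Sigma_i\preceq\kappa I\preceq\kappa^2\bar\Sigma$, the right side is at least
$$\big(N/n-\kappa^2K_n/n-o_P(n^{-1/6})\big)\bar\Sigma.$$
Finally, $N/n=1-o(n^{-1/6})$. ∎

The next lemma is a central limit theorem in total variation.

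**Lemma 3.** *Let $X_1^i$, $i\le N$, be independent with $P_1$-densities in $[1/(2\kappa),2\kappa]$, and let $|e_i|\le L$ be fixed. The law of $Z_0+n^{-1/2}\sum_ie_i\phi(X_1^i)$ is within total variation distance $CL^{5/2}D/\sqrt n$ of the Gaussian law with the same mean and covariance.*

Let $\theta=\sqrt n\int u\phi$, and let $u_D=n^{-1/2}\theta^T\phi$ be the projection of $u$.

**Proposition 2.** *The total variation distance between the conditional law of $S$ given $\mathcal D$ and $N(\hat M\theta,\Gamma)$ is $o_P(1)$.*

*Proof.* Integration by parts for $u\circ F_1^{-1}$ and Bessel's inequality give $\sum_kk^2\langle u,\phi_k\rangle^2\le Cn^{-2\gamma}$. Together with (5), this yields
$$|\theta|\le Cn^{1/4-\gamma},\qquad|T\theta|+\sqrt n\,\|u-u_D\|\le Cn^{-\gamma/2}.\tag{10}$$

*The mean.* Put $b_i=\int\phi(\rho_i-\hat\rho_i)$ and $\tau_i=\|\rho_i-\hat\rho_i\|$. Then $|b_i|\le\tau_i$ and $\mathbb E\tau_i^2\le\delta_n^2$. We have
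$$\mathbb E[S|\mathcal D]=n^{-1/2}\sum_ie_ib_i+n^{-1/2}\sum_ie_i\bar\eta_i\operatorname{Cov}_{\rho_i}(\phi,u).$$
In the first sum, write $e_i=\bar\eta_i+(e_i-\bar\eta_i)$. The part with $\bar\eta_i$ has second moment at most $\delta_n^2$. The other part is $O_P(\sqrt{K_n}\,\delta_n)$, by (8) and the Cauchy–Schwarz inequality. For the second sum, Bessel's inequality gives
$$\big|\operatorname{Cov}_{\rho_i}(\phi,u)-n^{-1/2}\Sigma_i\theta\big|\le C\|u\|_\infty\tau_i+\kappa\|u-u_D\|.$$
Consequently,
$$|\mathbb E[S|\mathcal D]-M\theta|=o_P(1)+O_P\big(L^2(n^{-2\gamma}+n^{-\gamma/2})\big)=o_P(1).$$
By (9) and (10), we also have $|(\hat M-M)\theta|=O_P(L^2n^{-\gamma/2})=o_P(1)$.

*The covariance.* For $h\in L^2(P_1)$, each row of $\int\phi\phi^Th$ has norm at most $\sqrt2\|h\|$, and $|\int\phi h|\le\|h\|$. Hence any two $P_1$-densities $\rho',\rho''$ bounded by $2\kappa$ satisfy
$$\|\operatorname{Cov}_{\rho'}(\phi)-\operatorname{Cov}_{\rho''}(\phi)\|_{HS}\le C\sqrt D\,\|\rho'-\rho''\|.\tag{11}$$
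It follows that
$$\|\operatorname{Cov}(S|\mathcal D)-\Gamma\|_{HS}=O_P\big(L^2\sqrt D(\delta_n+L\|u\|_\infty)\big)=o_P(1).$$

For $\Gamma\succeq cI$, Pinsker's inequality gives
$$\|N(x,\Gamma)-N(x',\Gamma')\|_{TV}\le C\big(|x-x'|+\|\Gamma-\Gamma'\|_{HS}\big).\tag{12}$$
The claim follows from (12) and Lemma 3, applied conditionally on $\mathcal D$. ∎

### 6.3. End of proof of Theorem 1

The matrices $\hat M$, $\Gamma$ and $\bar\Sigma$ are $\mathcal D$-measurable. By Propositions 1 and 2, the conditional law of $\hat M^{-1}S+Z_1$ is within $o_P(1)$ of $N(\theta,(n/m_0)\bar\Sigma^{-1})$.

By (10), the omitted signal $u-u_D$ changes the law of the remaining coefficients by $o(1)$. Thus the sequence built in Section 3.3 is conditionally within $o_P(1)$ of $f_1+m_0^{-1/2}\Omega^{1/2}\mathbb Z$. Lemma 2 replaces $m_0$ by $m_n$.

Let $\Sigma=\mathbb E\operatorname{Cov}(\phi(X_1)|W)$. By (11) and Chebyshev's inequality,
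$$\|\bar\Sigma-\Sigma\|_{HS}=O_P\big(\sqrt D(\delta_n+n^{-1/2})\big)=o_P(1).$$
By (12), we may replace $\bar\Sigma^{-1}$ by $\Sigma^{-1}$. The resulting law is $G_{m_n,B_n}(f_1)$, where $B_n=\Sigma^{-1}-I$ on the span of $\phi_1,\dots,\phi_D$ and $B_n=0$ on its complement. This law depends neither on $\mathcal D$ nor on $\tilde f$, so the approximation holds unconditionally.

It remains to bound $B_n$. Put $A=I-\Sigma=\operatorname{Cov}(\mathbb E[\phi(X_1)|W])$. Since $\Sigma\succeq\kappa^{-1}I$, we have $0\preceq B_n\preceq\kappa A$. By Bessel's inequality,
$$\operatorname{tr}A\le\mathbb E\int(\rho(\cdot|W)-1)^2\le\kappa-1.$$

Finally, $\phi(x)^TA\phi(x)$ is the second moment of a Fourier partial sum of the bounded function $\rho(\cdot|W)-1$. The bound on the Lebesgue constant gives $\operatorname{Var}\zeta(x)\le CL^2$. The supremum norm of a cosine polynomial of degree $D$ is at most twice its maximum modulus on a grid of $CD$ points. Hence $\mathbb E\|\zeta\|_\infty\le CL^{3/2}$. ∎

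### 6.4. Proof of Theorem 2

We compare Laplacians of log-likelihoods. An unknown nuisance flattens the log-likelihood by its posterior variance, and a Markov kernel cannot restore the lost curvature.

*Step 1: a prior on the nuisance.* Let $\nu$ be the law of $(W^i,\epsilon^i)_{i\le n}$. The sub-Markov kernels from the nuisance sample to $\mathbb R^n$ form a convex, weak-\* compact subset of the dual of $L^1(\nu;C_0(\mathbb R^n))$. For each $g$, the expected gain
$$\mathbb E_g\min\Big\{1,\Big(K_n-\sum_i(\hat g_i-g(W^i))^2\Big)_+\Big\}$$
is a continuous affine function on this set. By the minimax theorem, there is a finitely supported prior on $\mathcal G$ under which every estimator has expected gain at most $\beta_n(K_n,\mathcal G)+1/n$.

Draw $g$ from this prior. Let $v\in\mathbb R^n$ be the vector $(g(W^i))_i$ minus its posterior mean given the nuisance sample. Then
$$\mathbb P\big(|v|^2\ge K_n-1,\ \max_i|v_i|\le\log n\big)\to1.\tag{13}$$
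For the second bound, note that $-v$ is the error vector minus its conditional mean. Hence $\mathbb E\max_i|v_i|\le2\,\mathbb E\max_i|\epsilon^i|$.

*Step 2: a prior on $f_1$.* Divide $[0,1]$ into $d$ equal intervals. On the $k$th interval, combine two rescaled smooth bumps with disjoint supports into a function $\psi_k$ with
$$\int\psi_k\,dP_1=0,\qquad\|\psi_k\|^2=c_0,\qquad\|\psi_k\|_\infty\le C\sqrt d.$$
If $c_0$ is small, $f_\vartheta=n^{-1/2}\vartheta^T\psi$ belongs to $\mathcal F$ for all $\vartheta\in[-1,1]^d$. Draw $\vartheta$, independently of $g$, from the product density $\pi$ with factors $\pi_1(x)\propto(1-x^2)^6$.

The deficiency is nondecreasing in $m$, so we may assume equality in the condition on $m=m_n$. Using the responses as estimates shows that $K_n\le n$ eventually. Thus $m\asymp n$.

In the target experiment, there is a sufficient statistic
$$z\sim N\big((m/n)J\vartheta,(m/n)J\big),\qquad J_{kl}=\langle\psi_k,(I+B_n)^{-1}\psi_l\rangle.$$
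We have $J\preceq c_0I$ and $\operatorname{tr}J=c_0d-O(1)$. Denote the density of $z$ by $p_\vartheta$.

Take any kernel and compute $z$ from its output. Adding sufficiently small Gaussian noise to $z$ increases the total variation error by at most $1/n$. We may therefore assume that the kernel has a bounded positive density. Let $\bar p_\vartheta$ be the density of the data $\mathcal X$, averaged over $g$, and let $q_\vartheta$ be the resulting density of $z$.

We write $\mathbb E_0$ for expectation under $\pi p_\vartheta$, and $\mathbb E$ for expectation under the joint law of $(\vartheta,g,\mathcal X,z)$ induced by the kernel. Put
$$F=(q_\vartheta/p_\vartheta)^{1/2},\qquad\omega=\mathbb E_0F=\mathbb EF^{-1}.$$
Then $\mathbb E_0F^2=\mathbb EF^{-2}=1$. Since $\omega$ is an average Hellinger affinity, the maximal total variation error of the kernel is at least $1-\omega$.

*Step 3: a curvature inequality.* Let $\triangle$ be the Laplacian in $\vartheta$, and define
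$$H=d^{-1/2}\big(\triangle\log\bar p_\vartheta(\mathcal X)+(m/n)\operatorname{tr}J\big).$$
Differentiation under the integral gives
$$\triangle\log q_\vartheta(z)=\mathbb E[\triangle\log\bar p_\vartheta\,|\,z,\vartheta]+\operatorname{tr}\operatorname{Cov}(\nabla\log\bar p_\vartheta\,|\,z,\vartheta).$$
The last term is nonnegative, and $\triangle\log p_\vartheta=-(m/n)\operatorname{tr}J$. Therefore
$$\triangle F\ge F\,\triangle\log F\ge\tfrac12\sqrt d\,F\,\mathbb E[H|z,\vartheta].$$
Multiply by $\pi p_\vartheta$ and integrate by parts twice in $\vartheta$. There are no boundary terms. Integrating over $z$ then gives
$$\mathbb E[H/F]\le2\,\mathbb E_0[FQ],\qquad Q=\frac{\triangle(\pi p_\vartheta)}{\sqrt d\,\pi p_\vartheta}.$$

Under $\mathbb E_0$, the vector $y=\nabla\log p_\vartheta$ is $N(0,(m/n)J)$ and independent of $\vartheta$. Moreover,
$$\sqrt d\,Q=\sum_k\frac{\pi_1''}{\pi_1}(\vartheta_k)+2\sum_k\frac{\pi_1'}{\pi_1}(\vartheta_k)\,y_k+\big(|y|^2-\mathbb E_0|y|^2\big).$$
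Each of the three terms is centered and has variance $O(d)$. The Cauchy–Schwarz inequality now yields
$$\mathbb E[H/F]\le C\sqrt{1-\omega^2}.\tag{14}$$

*Step 4: the lost curvature.* Given $\vartheta$, the posterior of $g$ depends on the data only through the nuisance sample $(W^i,Y^i-f_\vartheta(X_1^i))_i$. Differentiating the Gaussian mixture $\bar p_\vartheta$ gives
$$\triangle\log\bar p_\vartheta=-\frac1n\sum_i|\psi(X_1^i)|^2+\frac1n\mathbb E\big[|V|^2\,\big|\,\mathcal X,\vartheta\big],\qquad V=\sum_iv_i\psi(X_1^i).\tag{15}$$
The first term has mean $-c_0d$ and standard deviation $O(d/\sqrt n)=o(\sqrt d)$.

Condition on $g$ and the nuisance sample. Then $v$ is fixed, and the $X_1^i$ are independent with densities $\rho(\cdot|W^i)$. Let $V^\circ$ be $V$ minus its conditional mean. By (A1),
$$(c_0/\kappa)|v|^2I\preceq\operatorname{Cov}(V^\circ)\preceq c_0\kappa|v|^2I.$$
The summands of $V^\circ$ are independent and have squared norms at most $Cdv_i^2$. Thus, conditionally,
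$$\mathbb E|V^\circ|^2\ge c_0d|v|^2/\kappa,\qquad\operatorname{Var}|V^\circ|^2\le Cd|v|^4+Cd^2|v|^2\max_iv_i^2.$$
If $w$ is a unit vector in the direction of the conditional mean of $V$, then $|V|^2\ge|V^\circ|^2-(w^TV^\circ)^2$. The subtracted term has conditional mean $O(|v|^2)$.

Fix $a<a'<a''<1$, and suppose first that $K_n>\sqrt n$. By (13) and Chebyshev's inequality, $|V|^2\ge a''c_0dK_n/\kappa$ with probability tending to one. Hence the event
$$\mathcal E=\big\{\mathbb E[|V|^2\,|\,\mathcal X,\vartheta]\ge a'c_0dK_n/\kappa\big\}$$
also has probability tending to one.

Put $h_n=c_0\sqrt d\,K_n/(\kappa n)$. For any size of $K_n$, equation (15) and the value of $m$ give
$$H\ge c_0t+(a'-a)h_n-h_n\mathbf 1_{\mathcal E^c}-o_{L^2}(1).$$
Since $\mathbb EF^{-2}=1$, it follows that
$$\mathbb E[H/F]\ge c_0t\,\omega+h_n\big((a'-a)\omega-\mathbb P(\mathcal E^c)^{1/2}\big)-o(1).$$
Consider a subsequence on which $\omega$ has a positive limit. Where $K_n>\sqrt n$, the middle term is eventually nonnegative. Where $K_n\le\sqrt n$, it tends to zero because $h_n\to0$. With (14), we obtain
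$$c_0t\,\omega\le C\sqrt{1-\omega^2}+o(1).$$
Hence $\limsup\omega\le(1+ct^2)^{-1/2}$. ∎

### 6.5. Proof of Theorem 3

The rate $K_n^*/n$ is known from [22]. We need it for the error at the design points and with probability tending to one, so we give a proof. Put $d_2=\lceil n^{1/(2r_2+1)}\rceil$. We identify functions with their vectors of values at the design points.

**Proposition 3.** *We have $\beta_n(c(K_n^*\wedge n),\mathcal G)\to0$. If $K_n^*=O(n)$, then $\beta_N(C(K_n^*+\sqrt n),\mathcal G^+)\to1$.*

*Proof. Upper bound.* Let $g^+=g+b\in\mathcal G^+$. Approximate each component of $g$ by a centered piecewise polynomial on $d_2$ intervals, with uniform error $C\sqrt{d_2/n}$. Call the resulting function $g^*$. By (B2),
$$\mathbb E(g-g^*)^2\le Csd_2/n,\qquad\|g-g^*\|_\infty^2\le Cs^2d_2/n.$$
So $|g-g^*|^2$ has mean $O(sd_2)$ and variance $O((sd_2)^2s/n)$. Since $s=o(n)$, we get $|g^+-g^*|^2\le C(sd_2+\sqrt n)$ with probability tending to one.

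Let $\hat g$ be the least squares fit over all additive piecewise polynomials of this type with $s$ components. The difference $\hat g-g^*$ lies in one of at most $(eq/s)^s$ subspaces of dimension at most $Csd_2$. By Gaussian concentration and a union bound, the projections of the error vector on all these subspaces have norm at most $C\sqrt{K_n^*}$ with probability tending to one. The least squares inequality then gives
$$|\hat g-g^+|^2\le|g^*-g^+|^2+C\sqrt{K_n^*}\,|\hat g-g^*|,$$
and the claim follows.

*Lower bound.* Let $\ell=\log(eq/s)$, and let $\lambda>0$ be a small constant. The constants below do not depend on $\lambda$. We use one of two priors.

- If $\ell\le d_2$, put $s'=s\wedge\lceil n/d_2\rceil$ and $k_*=s'd_2$. Let
$$g=\lambda n^{-1/2}\sum_{j=2}^{s'+1}\sum_{k\le d_2}\pm\psi_{jk}(X_j),$$
with independent uniform signs and bumps constructed as in Section 6.4.
- If $\ell>d_2$, put $s'=s\wedge\lceil n/\ell\rceil$ and $k_*=s'(\ell\wedge n)$. Take $s'$ disjoint groups of $\lfloor(q-1)/s\rfloor$ indices, and choose one index uniformly from each group. Let $g$ be the sum of $\lambda((\ell\wedge n)/n)^{1/2}(X_j-\mathbb EX_j)$ over the chosen indices.

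In both cases $k_*\asymp K_n^*\wedge n\to\infty$ and $s'=o(n)$. Also
$$\mathbb Eg^2\le C\lambda^2k_*/n,\qquad\|g\|_\infty^2\le C\lambda^2s'k_*/n,\tag{16}$$
and $g\in\mathcal G$ for small $\lambda$.

Let $g,g'$ be independent draws from the prior. Except with probability $e^{-ck_*}$, they differ in at least a quarter of the signs, or in at least half of the groups, respectively. For such a pair, (B2) gives $(\mathbb E|g(W)-g'(W)|)^2\ge c\lambda^2k_*/n$. By (16) and the Paley–Zygmund inequality, $(g-g')^2(W)\ge c\lambda^2k_*/n$ with probability at least $c$. Hoeffding's inequality then gives, for some $K=c\lambda^2k_*$,
$$\mathbb P(|g-g'|^2\le4K)\le2e^{-ck_*}.$$

Suppose that the responses are pure noise. Then $g$ is independent of $(\hat g,W^1,\dots,W^n)$, and Jensen's inequality gives
$$\mathbb P(|\hat g-g|^2\le K)^2\le\mathbb P(|g-g'|^2\le4K).$$
Under the true law, the log-likelihood ratio against pure noise is $|g|^2/2+\sum_ig(W^i)\epsilon^i$. By (16) and Chebyshev's inequality, it is at most $C\lambda^2k_*$ with probability tending to one. The success probability of any estimator is therefore at most
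$$o(1)+\sqrt2\exp\big(C\lambda^2k_*-ck_*/2\big),$$
which tends to zero for small $\lambda$. ∎

Since $\sqrt n=o(n/\sqrt d)$, Theorem 1 with $K_n=C(K_n^*+\sqrt n)$ gives all positive statements of Theorem 3. If no other $\hat\rho$ is specified, take $\hat\rho=\rho$.

For the negative statements, use Theorem 2 with $K_n=c(K_n^*\wedge n)$ and $a=1/2$. If the condition in part 1 fails, then $m=n$ satisfies its hypothesis for some $t>0$ along a subsequence. If the condition in part 2 fails, then along a subsequence every $m_n\sim n$ eventually satisfies the hypothesis for each $t$. The same holds in part 3 for $m_n=n-cK_n^*$ with $c$ small. ∎

### 6.6. Proof of Theorem 4

Brown, Cai, Low and Zhang [5] proved the following. Over a Lipschitz ball, regression with $m$ independent uniform design points and standard normal errors has Le Cam distance $o(1)$ from white noise with level $m^{-1/2}$.

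By (A1), the functions $f_1\circ F_1^{-1}$ lie in such a ball. Hence there is a kernel that maps $G_{m_n,0}(f_1)$ to the law of (2) with uniform error $o(1)$. Apply it to the output of Section 3. If $\kappa=1$, then $B_n=0$, which proves part 1.

Given $\zeta$, the likelihood ratio of the perturbed white noise model with respect to $G_{m_n,0}(f_1)$ has second moment $e^{\|\zeta\|^2}$. For every measurable $h$ with values in $[0,1]$, the Cauchy–Schwarz and Markov inequalities give
$$\int h\,dG_{m_n,B_n}(f_1)\le e^{t^2/2}\Big(\int h\,dG_{m_n,0}(f_1)\Big)^{1/2}+\frac{\operatorname{tr}B_n}{t^2}.$$
Take for $h$ the probability that the kernel assigns to $A$. ∎

## Appendix A. Proofs of the lemmas

### A.1. Proof of Lemma 1

Divide $[0,1]$ into $k=\lceil n^{1/4}\rceil$ equal intervals. For an interval $I$, consider
$$\frac{k\,\mathbf 1_I(X_1)\,Y}{p_1(X_1)\hat\rho(X_1|W)}.$$
By (A1)–(A3), its variance is at most $Ck$, and its mean is
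$$k\int_If_1(x)\,dx+\mathbb Eg(W)+O(\delta_n).$$
Split the $\lceil n^{4/5}\rceil$ observations into $\lceil8\log n\rceil$ groups of equal size, discarding the remainder, and take the median of the group means. By Chebyshev's and Hoeffding's inequalities, its deviation from the mean is at most $C(kL/n^{4/5})^{1/2}=O(n^{-1/4-\gamma})$. This holds for all $I$ simultaneously with probability at least $1-k/n$.

The average of $f_1$ over $I$ differs from its midpoint value by $O(k^{-(r_1\wedge2)})=O(n^{-1/4-\gamma})$. Interpolate the estimates linearly between the midpoints, and extend linearly to the two ends. The result approximates $f_1+\mathbb Eg(W)$ uniformly within $O(n^{-1/4-\gamma})$. Its derivative approximates $f_1'$ within $O(kn^{-1/4-\gamma})=O(n^{-\gamma})$. Subtracting its $P_1$-mean gives $\tilde f$. ∎

### A.2. Proof of Lemma 2

If $m\le m_0$, add noise. Otherwise we use the two-stage localization of Nussbaum [21]. By adding and subtracting an independent copy of the noise, split the observation into independent observations $U_1,U_2$, each with sample size $m_0/2$.

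Projecting $U_1$ on piecewise polynomials over $d$ intervals gives an estimator $\check f$ with $\mathbb E\|\check f-f\|^2\le Cd/n$. Put
$$U_2'=\check f+\lambda(U_2-\check f),\qquad\lambda=(m_0/m)^{1/2}.$$
Given $U_1$, this has the noise level of sample size $m/2$ and mean $f+(1-\lambda)(\check f-f)$. The pair $(U_1,U_2')$ is therefore within total variation distance
$$C\sqrt n\,(1-\lambda)\,\mathbb E\|\check f-f\|\le C\sqrt d\,(m-m_0)/n=o(1)$$
of an independent pair with mean $f$ and sample sizes $m_0/2$ and $m/2$. Repeat the step for $U_1$, with an estimator computed from $U_2'$, and average the two results. ∎

### A.3. Proof of Lemma 3

We use Lindeberg's replacement method. Put
$$a_i=e_i^2/n,\qquad A_i=\sum_{j<i}a_j,\qquad U_i=n^{-1/2}e_i\big(\phi(X_1^i)-\mathbb E\phi(X_1^i)\big),$$
and omit the terms with $a_i=0$. Each coordinate of $U_i$ is bounded by $C\sqrt{a_i}$, and $ca_iI\preceq\operatorname{Cov}(U_i)\preceq Ca_iI$.

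Replace $U_1,U_2,\dots$ successively by independent centered Gaussian vectors with the same covariances. At step $i$, the rest of the sum contains an independent Gaussian summand with covariance $\Lambda_i=T+cA_iI$. The cost of this step is thus at most the total variation distance between $V+Z$ and $V_*+Z$. Here $V=\Lambda_i^{-1/2}U_i$, the vector $V_*$ is centered Gaussian with covariance $R=\operatorname{Cov}(V)$, and $Z\sim N(0,I)$ is independent of both. We have
$$|V|^2\le Ca_i\sum_{k\le D}\frac Dk\le Ca_iDL=:b_i,$$
$$\operatorname{tr}R^2\le Ca_i^2\sum_{k\le D}\Big(\frac kD+cA_i\Big)^{-2}\le\frac{Ca_i^2D}{A_i+1/D}.$$
Note that $\max_ib_i\to0$.

The density of $V+Z$ with respect to the law of $Z$ is $z\mapsto\mathbb E\exp(z^TV-|V|^2/2)$. Its Hermite component of degree $k$ has squared norm $\mathbb E(V^TV')^k/k!$, where $V'$ is an independent copy of $V$. The components of degree at most two agree with those for $V_*$. For the others,
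$$\sum_{k\ge3}\frac{\mathbb E(V^TV')^k}{k!}\le\operatorname{tr}R^2\sum_{k\ge3}\frac{b_i^{k-2}}{k!}\le Cb_i\operatorname{tr}R^2.$$
The corresponding sum for $V_*$ equals
$$\det(I-R^2)^{-1/2}-1-\tfrac12\operatorname{tr}R^2\le C(\operatorname{tr}R^2)^2\le Cb_i\operatorname{tr}R^2,$$
since $\operatorname{tr}R^2\le b_i^2$. Step $i$ therefore costs at most $C(b_i\operatorname{tr}R^2)^{1/2}$.

For large $n$ we have $a_i\le L^2/n\le1/D$, and so $A_i+1/D\ge A_{i+1}$. The total cost is at most
$$\frac{CL^{3/2}D}{\sqrt n}\sum_i\frac{a_i}{\sqrt{A_{i+1}}}\le\frac{CL^{3/2}D}{\sqrt n}\cdot2\sqrt{A_{N+1}}\le\frac{CL^{5/2}D}{\sqrt n}.\qquad∎$$
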